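\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\claimend}{\hspace*{\fill}//}

\begin{document}

\begin{center}
{\LARGE \bf Positivity for the clamped plate under tension,\\[1mm] uniformly in the load}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:}
We prove that the Green function of $\Delta^2-\gamma\Delta$ with clamped boundary conditions is positive on every bounded $C^1$ domain in $\R^n$ once the tension $\gamma$ is large. Thus one threshold serves all nonnegative loads. More precisely, it suffices that the boundary is Reifenberg flat at scales below $r_0$ and that $\gamma\geq C(n)r_0^{-2}$. This dependence on $r_0$ is optimal, and on a cube no tension is large enough. On a ball the Green function is positive for every $\gamma>0$.
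\end{quote}

\section{Introduction}\label{intro}

A boundary value problem is positivity preserving if each nonnegative right hand side produces a nonnegative solution. For the clamped plate equation $\Delta^2u=f$, $u=\partial_\nu u=0$, Boggio \cite{Bo} established this property on balls. He and Hadamard expected it on all convex domains. This was refuted by Duffin \cite{Du} for a strip, by Garabedian \cite{Ga} for an ellipse, and by Coffman and Duffin \cite{CD} for plane domains with a right angle. The monograph \cite{GGS} describes the subject in detail.

A plate under tension $\gamma>0$ obeys $\Delta^2u-\gamma\Delta u=f$. Putting $\eps=\gamma^{-1/2}$ and rescaling the load, we arrive at
\begin{equation}\label{equ}
\left\{\begin{array}{cl}
\eps^2\Delta^2u_\eps-\Delta u_\eps=f&\mbox{ in }\Omega,\\
u_\eps=\partial_\nu u_\eps=0&\mbox{ on }\partial\Omega,
\end{array}\right.
\end{equation}
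which we understand weakly, with $u_\eps\in W^{2,2}_0(\Omega)$. For $n=2,3$ and smooth $\Omega$, Cassani and Tarsia \cite{CT} obtained $u_\eps>0$ for $\eps$ below a threshold depending on the load $f\geq0$. Eichmann and Sch\"atzle \cite[Theorem 1.1]{ES} treated all dimensions: if $\Omega$ is bounded and connected, $\partial\Omega\in C^4$, $f\geq0$ and
\[
\int_\Omega f\,dx\geq\tau\|f\|_{L^\infty(\Omega)}>0,
\]
then $u_\eps>0$ for $\eps\leq\eps_0(\Omega,\tau)$. The load dependent threshold is studied further in \cite{Ei}. Concentrated loads force $\tau\to0$, so these results do not give positivity preserving for any fixed $\eps$.

Positivity preserving is known for all $\eps$ if $n=1$, by Grunau \cite{Gr}, and for radial loads on balls, by Lauren\c{c}ot and Walker \cite{LW}. For general loads on a ball, the perturbation theory of Grunau and Sweers \cite{GS} covers small tension; see also \cite{BK}. We know of no earlier result for $n\geq2$ that covers all loads under high tension, even on the disc.

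We remove the dependence on the load, and with it most of the smoothness assumption. An open set $\Omega\subseteq\R^n$ is \emph{$(\delta,r_0)$-flat}, in the sense of Reifenberg, if for all $z\in\partial\Omega$ and $0<r\leq r_0$ there is a unit vector $\nu(z,r)$ with
\[
\{x\in B_r(z):(x-z)\cdot\nu(z,r)>\delta r\}\subseteq\Omega\cap B_r(z)
\subseteq\{x:(x-z)\cdot\nu(z,r)>-\delta r\}.
\]

\begin{theorem}\label{main}
For every $n\geq2$ there is $\delta=\delta(n)>0$ with the following property. If $\Omega\subset\subset\R^n$ is open, connected and $(\delta,r_0)$-flat, and if
\[
0<\eps\leq\delta r_0,
\]
then the Green function of \eqref{equ} is positive at all pairs of distinct points of $\Omega$. In particular, for every $f\in L^2(\Omega)$ with $f\geq0$, $f\not\equiv0$ we have $u_\eps>0$ almost everywhere in $\Omega$, and everywhere if $f$ is bounded.
\end{theorem}

Every bounded $C^1$ domain is $(\delta,r_0)$-flat for some $r_0>0$, and so is every bounded Lipschitz domain with small enough Lipschitz constant. If $\partial\Omega$ has interior and exterior touching balls of radius $\rho$ at each point, we may take $r_0=\delta\rho$. Then $\gamma\geq C(n)\rho^{-2}$ suffices, whatever the diameter of $\Omega$. The proof is indirect and gives no numerical value for $\delta(n)$. On balls no threshold is needed:

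\begin{theorem}\label{ball}
If $\Omega\subseteq\R^n$, $n\geq2$, is a ball, then the Green function of \eqref{equ} is positive for every $\eps>0$.
\end{theorem}

Flatness cannot be replaced by convexity or by Lipschitz regularity. This is to be expected from the oscillation of biharmonic functions in corners, see \cite{CD,KKM}.

\begin{theorem}\label{cube}
Let $\Omega=\,]0,1[^n$, $n\geq2$. For every $\eps>0$ there is $0\leq f\in C_0^\infty(\Omega)$ such that $u_\eps$ is negative somewhere.
\end{theorem}

It follows that the condition $\eps\leq\delta r_0$ can be improved only in its constant, see the remark at the end of Appendix \ref{app.cube}.

The proof of Theorem \ref{main} has three parts. First, on the half space the operator splits into three factors with positive inverses, so its Green function is positive (Appendix \ref{app.half}). A similar splitting proves Theorem \ref{ball} (Appendix \ref{app.ball}).

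Second, a solution that is close to the one dimensional profile at one scale stays close to a positive multiple of it at all smaller scales. This rests on estimates that are uniform in $\eps$ (\S\ref{prelim}), and it determines the sign near the boundary without using derivatives on $\partial\Omega$ (\S\ref{bdry}). A blow up in each of the two variables then gives positivity of the Green function near its pole (\S\ref{blow}).

Third, far from the pole we carry a Harnack inequality from $\eps=0$ to $\eps=\delta r_0$ by continuity (end of \S\ref{blow}). This step makes the threshold independent of the global shape of $\Omega$.

Blowing up Green functions to the half space goes back to Grunau and Robert \cite{GR}. The profile $e^{-t}-1+t$ and its role for \eqref{equ} are taken from \cite{ES}. The iteration in \S\ref{bdry} is a compactness argument of the type of Avellaneda and Lin \cite{AL}, used in Reifenberg flat domains by Byun and Wang \cite{BW}. Passing approximate positivity from scale to scale also underlies the proof of the boundary Harnack principle by De Silva and Savin \cite{DS}.

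\section{Preliminary estimates}\label{prelim}

We write $B_r=B_r(0)$, $x=(x',x_n)$ and $d(x)=d(x,\partial\Omega)$. Functions on $\Omega$ are extended by zero. A blow up can send $\eps$ to any value in $[0,\infty]$, so we normalise the operator to
\[
L_\eps:=\alpha^2\Delta^2-\beta^2\Delta,\qquad
\alpha:=\frac{\eps}{1+\eps},\quad\beta:=1-\alpha .
\]
Thus $L_0=-\Delta$ and $L_\infty=\Delta^2$. A dilation by $r$ replaces $(\Omega,\eps,r_0)$ by $(r\Omega,r\eps,rr_0)$, and multiplies the operator and its Green function by positive constants.

Put $V_\eps(\Omega):=W_0^{2,2}(\Omega)$ for $\eps>0$ and $V_0(\Omega):=W_0^{1,2}(\Omega)$. For an open set $U$, we call $u$ a \emph{local solution in $U$} for $(\Omega,\eps)$ if $\zeta u\in V_\eps(\Omega)$ for all $\zeta\in C_0^\infty(U)$ and $L_\eps u=0$ in $U\cap\Omega$. Such a function is real analytic in $U\cap\Omega$.

For bounded $\Omega$, $0\leq\eps<\infty$ and $f\in L^2(\Omega)$, let $T_\eps f\in V_\eps(\Omega)$ be the solution of $L_\eps u=f$. We recall the construction of the Green function. Let $Y_m$ be the usual radial fundamental solution of $m^2-\Delta$, $m\geq0$. Then $\Gamma:=\beta^{-2}(Y_0-Y_{1/\eps})$, or $\Gamma:=Y_0$ if $\eps=0$, is a fundamental solution of $L_\eps$. For $\eps>0$ it satisfies
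\begin{equation}\label{yukawa}
-\Delta\Gamma=\alpha^{-2}Y_{1/\eps}
\end{equation}
in the sense of distributions. Given $y\in\Omega$, take $\zeta\in C_0^\infty(\Omega)$ equal to $1$ near $y$. Let $g\in C_0^\infty(\Omega)$ agree with $L_\eps(\zeta\Gamma(\cdot-y))$ away from $y$, and put
\[
G_\eps(\cdot,y):=\zeta\Gamma(\cdot-y)-T_\eps g\in L^1(\Omega).
\]
This is a local solution in $\R^n\setminus\{y\}$, and near $y$ it differs from $\Gamma(\cdot-y)$ by a smooth function. As $T_\eps$ is symmetric,
\begin{equation}\label{repr}
T_\eps f(y)=\int_\Omega G_\eps(x,y)f(x)\,dx
\end{equation}
for $f\in C_0^\infty(\Omega)$. By approximation and interior regularity, \eqref{repr} also holds if $f$ is bounded, or if $f\in L^2(\Omega)$ vanishes near $y$. Since $\min(f,j)\nearrow f$, the last sentence of Theorem \ref{main} follows once $G_\eps>0$ is known.

\begin{proposition}\label{cacc}
Let $U'\subset\subset U$ and let $u$ be a local solution in $U$ for $(\Omega,\eps)$, $\eps\in[0,\infty]$. Then
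\[
\|\nabla u\|_{L^2(U')}+\alpha\|D^2u\|_{L^2(U')}\leq C(U',U)\|u\|_{L^2(U)}.
\]
If $U\subseteq\Omega$, then also $\|u\|_{C^j(U')}\leq C(j,U',U)\|u\|_{L^2(U)}$ for all $j$. The constants depend neither on $\Omega$ nor on $\eps$.
\end{proposition}

\begin{proof}
For $\eps=0$ the first estimate is Caccioppoli's inequality. Let $\eps>0$ and $\|u\|_{L^2(U)}=1$. Take $\zeta\in C_0^\infty(U)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $U'$, and put
\[
X_1=\|\zeta\nabla u\|_{L^2},\quad X_2=\|\zeta^2\Delta u\|_{L^2},\quad X_3=\|\zeta^2\nabla u\|_{L^2}.
\]
Integration by parts gives $X_1^2\leq 2X_2+C$. Testing the equation with $\zeta^4u$ gives
\[
\alpha^2X_2^2+\beta^2X_3^2\leq C\alpha^2X_2(X_1+1)+C\beta^2X_3 .
\]
By Young's inequality $\alpha X_2+\beta X_3\leq C$, and hence $\alpha X_1\leq C$. Therefore $X_3\leq\alpha X_1+\beta X_3\leq C$ and
\[
\alpha\|D^2(\zeta^2u)\|_{L^2}=\alpha\|\Delta(\zeta^2u)\|_{L^2}\leq C .
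\]
If $U\subseteq\Omega$, all derivatives of $u$ are local solutions in $U$. We iterate the gradient estimate and use Sobolev's embedding.
\end{proof}

Let $D$ be $\R^n_+=\{x_n>0\}$ or $\R^n$. We write \emph{$\Omega_k\to D$ in $U$} if, for large $k$, any given compact subset of $U\cap D$ lies in $\Omega_k$ and any given compact subset of $U\setminus\overline D$ is disjoint from $\Omega_k$.

\begin{proposition}\label{comp}
Let $\Omega_k\to D$ in $U$ and $\eps_k\to\eps$ in $[0,\infty]$. Let $u_k$ be local solutions in $U$ for $(\Omega_k,\eps_k)$ with $u_k\to u$ weakly in $L^2_{loc}(U)$. Then $u_k\to u$ strongly in $L^2_{loc}(U)$ and in $C^\infty_{loc}(U\cap D)$, and $u$ is a local solution in $U$ for $(D,\eps)$.
\end{proposition}

\begin{proof}
By Proposition \ref{cacc}, $u_k$ is bounded in $W^{1,2}_{loc}(U)$, in $C^j_{loc}(U\cap D)$ for all $j$, and, if $\eps>0$, in $W^{2,2}_{loc}(U)$. This gives the convergence and the equation. The limit vanishes outside $\overline D$, and a function in $W^{j,2}(\R^n)$ that vanishes on the lower half space belongs to $W_0^{j,2}(\R^n_+)$.
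\end{proof}

\begin{proposition}\label{cont}
For bounded $\Omega$ and $y\in\Omega$, the map $t\mapsto G_t(\cdot,y)$ is continuous from $[0,\infty[$ to $C^0_{loc}(\Omega\setminus\{y\})$.
\end{proposition}

\begin{proof}
Let $t_k\to t$ and $f\in L^2(\Omega)$. By the energy identity and Poincar\'e's inequality, $T_{t_k}f$ is bounded in $V_t(\Omega)$. Every weak limit solves $L_tu=f$, so $T_{t_k}f\to T_tf$ weakly. If $f$ vanishes near $y$, Proposition \ref{cacc} gives $T_{t_k}f(y)\to T_tf(y)$. By \eqref{repr}, $G_{t_k}(\cdot,y)\to G_t(\cdot,y)$ weakly in $L^2(\Omega\setminus B_\rho(y))$ for every $\rho>0$. Now apply Proposition \ref{cacc} once more.
\end{proof}

\section{The sign near the boundary}\label{bdry}

We define the profile $\phi_\eps$ by $\phi_\eps(t)=0$ for $t\leq0$ and, for $t>0$,
\[
\phi_0(t)=t,\qquad
\phi_\eps(t)=(1+\eps)\big(t-\eps+\eps e^{-t/\eps}\big),\qquad
\phi_\infty(t)=\tfrac12t^2 .
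\]
It is positive and increasing for $t>0$, where it solves $\alpha\phi_\eps''+\beta\phi_\eps'=1$. It is continuous in $(\eps,t)\in[0,\infty]\times\R$, and $\phi_\eps(r\,\cdot)$ is a positive multiple of $\phi_{\eps/r}$. The function
\[
\Phi(x):=\phi_\eps(x_n)
\]
is a local solution in $\R^n$ for $(\R^n_+,\eps)$.

By Proposition \ref{expansion} there is $C_0=C_0(n)$ with the following property. For every $\eps\in[0,\infty]$ and every local solution $u$ in $B_1$ for $(\R^n_+,\eps)$ there is $c\in\R$ with
\begin{equation}\label{exp}
|c|\leq C_0\|u\|_{L^2(B_1)},\qquad
|u-c\Phi|\leq C_0\|u\|_{L^2(B_1)}\,|x|^{1/2}\,\Phi\quad\mbox{in }B_{1/4}.
\end{equation}

In a flat domain we fix any admissible choice of the vectors $\nu(z,r)$. For $z\in\partial\Omega$ we put $\Phi_{z,r}(x):=\phi_\eps((x-z)\cdot\nu(z,r))$ and
\[
E(u,z,r):=\inf_{a>0}\frac{\|au-\Phi_{z,r}\|_{L^2(B_r(z))}}{\|\Phi_{z,r}\|_{L^2(B_r(z))}} .
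\]
This quantity is invariant under rigid motions and dilations.

\begin{proposition}\label{cone}
There are $\theta,\sigma,\delta_0\in\,]0,1[$, depending only on $n$, with the following property. Let $\Omega$ be $(\delta_0,r)$-flat, $z\in\partial\Omega$ and $0<\eps<\infty$. If $u$ is a local solution in $B_r(z)$ with $E(u,z,r)<\sigma$, then
\[
u(x)>0\quad\mbox{for all }x\in\Omega\mbox{ with }d(x)=|x-z|\leq\theta r .
\]
\end{proposition}

\begin{proof}
Let $C_1:=C_0\sup_\eps\|\Phi\|_{L^2(B_1)}<\infty$. Fix $\sigma<1$ and $\theta\leq1/8$ with $C_1\sigma\leq1/2$ and $C_1\theta^{1/2}\leq1/4$. We show that, for small $\delta_0$, the hypotheses imply
\begin{equation}\label{step}
E(u,z,\theta r)<\sigma,\qquad
u(x)>0\ \mbox{ if }x\in\Omega,\ \theta^2r\leq d(x)=|x-z|\leq\theta r .
\end{equation}
Applying this at the radii $\theta^jr$, $j\geq0$, proves the proposition.

Suppose that \eqref{step} fails for $(\Omega_k,\eps_k,u_k)$, where $\Omega_k$ is flat with constant $1/k$. We may assume $z=0$, $r=1$, $\nu(0,1)=e_n$ and $\eps_k\to\eps\in[0,\infty]$. Then $\Omega_k\to\R^n_+$ in $B_1$, and consequently the vectors $\nu(0,\theta)$ of $\Omega_k$ tend to $e_n$.

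We multiply $u_k$ by a positive constant for which the quotient in the definition of $E(u_k,0,1)$ is less than $\sigma$. A subsequence then converges as in Proposition \ref{comp} to a local solution $u$ for $(\R^n_+,\eps)$ with $\|u-\Phi\|_{L^2(B_1)}\leq\sigma\|\Phi\|_{L^2(B_1)}$. By \eqref{exp}, applied to $u-\Phi$, there is $c$ with $|c|\leq1/2$ and $|u-(1+c)\Phi|\leq\frac\sigma4\Phi$ on $\overline{B_\theta}$. Hence
\[
\big|(1+c)^{-1}u-\Phi\big|\leq\tfrac\sigma2\,\Phi\quad\mbox{on }\overline{B_\theta}.
\]
Strong convergence in $L^2(B_\theta)$ gives $E(u_k,0,\theta)<\sigma$ for large $k$.

The points $x$ in \eqref{step} satisfy $B_{\theta^2}(x)\subseteq\Omega_k$, so they can accumulate only in $\overline{B_\theta}\cap\{x_n\geq\theta^2\}$. Near this set $u_k\to u$ uniformly, and $u>0$ on it. So \eqref{step} holds for large $k$, a contradiction.
\end{proof}

\section{Blow up}\label{blow}

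Let $\Omega_k$ be bounded and $(\delta_k,r_k)$-flat with $\delta_k\to0$ and $r_k\to\infty$, and put $d_k:=d(\cdot,\partial\Omega_k)$. Given $p_k\in\Omega_k$, we can pass to a subsequence and apply rigid motions such that
\[
\Omega_k\to D\ \mbox{ in }\R^n,\qquad p_k\to p\in\overline D .
\]
We call this \emph{centring at $p_k$}. If $d_k(p_k)\to\infty$, we move $p_k$ to $0$ and get $D=\R^n$. Otherwise we may assume that $d_k(p_k)$ is bounded. We then move a nearest boundary point to $0$ and rotate $\nu(0,\min(r_k,\delta_k^{-1/2}))$ to $e_n$. This gives $D=\R^n_+$ and $d_k(p_k)\to p\cdot e_n$.

In the next three propositions, $\Omega_k\to D$ is such a sequence and $\eps_k\in\,]0,\infty[$ tends to $\eps\in[0,\infty]$. We assume that
\begin{equation}\label{setting}
\mbox{either }D=\R^n_+,\qquad\mbox{or }D=\R^n\mbox{ and }\eps=0 .
\end{equation}
In the second case we put $\Phi:=1$. We write $T_k,G_k,\alpha_k,\beta_k$ for the objects belonging to $(\Omega_k,\eps_k)$. If $u$ is a local solution for $(D,\eps)$ near $x\in\overline D$, then by \eqref{exp} the limit
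\[
[u](x):=\lim_{D\ni\xi\to x}\frac{u(\xi)}{\Phi(\xi)}
\]
exists. It is linear in $u$.

\begin{proposition}\label{stab}
Let $x_k\in\Omega_k$ with $x_k\to x$. Let $u_k$ be local solutions in a neighbourhood $U$ of $x$ with $u_k\to u$ weakly in $L^2_{loc}(U)$. If $[u](x)>0$, then $u_k(x_k)>0$ for large $k$.
\end{proposition}

\begin{proof}
For $x\in D$ this follows from Proposition \ref{comp}. Let $x\in\partial\R^n_+$ and normalise $[u](x)=1$. Choose $r>0$ with $B_{2r}(x)\subseteq U$ and $|u-\Phi|\leq\frac\sigma2\Phi$ in $B_r(x)$. Let $z_k\in\partial\Omega_k$ be nearest to $x_k$. Then $z_k\to x$ and $\nu(z_k,r)\to e_n$. By strong convergence, $E(u_k,z_k,r)<\sigma$ for large $k$. As $d_k(x_k)=|x_k-z_k|\to0$, Proposition \ref{cone} applies.
\end{proof}

\begin{proposition}\label{operator}
There are $\lambda_k>0$ such that, for every $f\in L^2(\R^n)$ with compact support, $\lambda_kT_kf$ converges weakly in $L^2_{loc}(\R^n)$ to a function $Sf$. For each $R>0$ there is $c_R>0$ such that
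\begin{equation}\label{lower}
Sf\geq c_R\,\Phi\int f\Phi\,dx\quad\mbox{in }B_R,
\qquad\mbox{if }f\geq0\mbox{ is supported in }B_R .
\end{equation}
\end{proposition}

\begin{proof}
The function $u_k=T_kf$ satisfies
\begin{equation}\label{energy}
\alpha_k^2\|D^2u_k\|_{L^2}^2+\beta_k^2\|\nabla u_k\|_{L^2}^2=\int fu_k\,dx .
\end{equation}

Let $D=\R^n_+$ and take $\lambda_k=1$. For large $k$, $u_k$ vanishes in $B_{1/2}(-e_n)$. We apply Poincar\'e's inequality to $u_k$ and to $\nabla u_k$ and use $\alpha_k+\beta_k=1$. This gives
\[
\|u_k\|_{W^{1,2}(B_R)}\leq C_R\big(\alpha_k\|D^2u_k\|_{L^2}+\beta_k\|\nabla u_k\|_{L^2}\big).
\]
Hence \eqref{energy} is bounded. Every weak limit of $u_k$ satisfies the hypotheses of Proposition \ref{halfpos}, which yields uniqueness of the limit and \eqref{lower}.

Let $D=\R^n$ and $n\geq3$, and again take $\lambda_k=1$. Now $\beta_k\to1$, and by Sobolev's inequality $u_k$ is bounded in $L^{2n/(n-2)}(\R^n)$. Every weak limit solves $-\Delta u=f$. So it is the Newton potential $Y_0*f$, which satisfies \eqref{lower}.

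Finally let $D=\R^2$. The form $\langle f,g\rangle_k:=\int fT_kg\,dx$ is symmetric and positive semidefinite. Fix a compactly supported $f_0\in L^2$ with integral $1$. For $w\in C_0^\infty(\R^2)$ and large $k$ we have
\[
\Big(\int f_0w\,dx\Big)^2\leq\langle f_0,f_0\rangle_k
\big(\alpha_k^2\|D^2w\|_{L^2}^2+\beta_k^2\|\nabla w\|_{L^2}^2\big).
\]
In the plane we can choose $w=1$ on the support of $f_0$ with $\|\nabla w\|_{L^2}$ arbitrarily small. As $\alpha_k\to0$, we get $\lambda_k:=\langle f_0,f_0\rangle_k^{-1}\to0$. If $f$ has integral $0$, then $\langle f,f\rangle_k$ is bounded by \eqref{energy} and Poincar\'e's inequality.

A general $f$ is the sum of $(\int f)f_0$ and a function with integral $0$. So the Cauchy--Schwarz inequality gives $\lambda_k\langle f,g\rangle_k\to\int f\int g$ for all compactly supported $f,g\in L^2$. Thus $Sf$ is the constant $\int f\,dx$.
\end{proof}

\begin{proposition}\label{pole}
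Let $y_k\in\Omega_k$ with $y_k\to y$.
\begin{itemize}
\item[(i)] There are $\mu_k>0$ such that $\mu_kG_k(\cdot,y_k)$ converges in $L^2_{loc}(\R^n\setminus\{y\})$ and in $C^\infty_{loc}(D\setminus\{y\})$ to a local solution $v$ for $(D,\eps)$. It satisfies $v\geq c_R\Phi$ in $B_R\setminus\{y\}$ for all $R>|y|$.
\item[(ii)] Let $x_k\in\Omega_k\setminus\{y_k\}$ with $x_k\to x$. If $x\neq y$ or $y\in D$, then $G_k(x_k,y_k)>0$ for large $k$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{lower} there is $f_0\in C_0^\infty(D\setminus\{y\})$ with $[Sf_0](y)=1$. Put $h_k:=\lambda_kT_kf_0$. By Proposition \ref{stab}, $h_k(y_k)>0$ for large $k$, and we set $\mu_k:=\lambda_k/h_k(y_k)$.

Let $f\in L^2$ have compact support in $\R^n\setminus\{y\}$. We apply Proposition \ref{stab} to $\lambda_kT_kf-sh_k$ for $s<[Sf](y)$, and to its negative for $s>[Sf](y)$. Together with \eqref{repr} this gives
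\[
\int\mu_kG_k(x,y_k)f(x)\,dx=\frac{\lambda_kT_kf(y_k)}{h_k(y_k)}\to[Sf](y).
\]
By the uniform boundedness principle, $\mu_kG_k(\cdot,y_k)$ converges weakly in $L^2_{loc}(\R^n\setminus\{y\})$ to some $v$, and Proposition \ref{comp} applies. If $f\geq0$ is supported in $B_R$, then \eqref{lower} gives $\int vf\,dx=[Sf](y)\geq c_R\int f\Phi\,dx$. Hence $v\geq c_R\Phi$.

(ii) If $x\neq y$, then $[v](x)>0$ and we use Proposition \ref{stab}. Let $x=y\in D$. Choose $\rho,c>0$ with $\overline{B_\rho(y)}\subseteq D$ and $v\geq c$ in $B_\rho(y)\setminus\{y\}$. Put $v_k:=\mu_kG_k(\cdot,y_k)$ and $w_k:=-\Delta v_k$.

Away from $y_k$ we have $\alpha_k^2\Delta w_k=\beta_k^2w_k$, so $w_k$ has no negative local minimum there. By \eqref{yukawa}, $w_k$ tends to $+\infty$ at $y_k$. By (i), $|w_k|\leq C$ on $\partial B_\rho(y)$. It follows that $w_k\geq-C$ in $B_\rho(y)$. By \eqref{yukawa} the distribution $\Delta v_k$ is an integrable function, so $v_k-\frac C{2n}|\cdot-y|^2$ is superharmonic in $B_\rho(y)$. For $0<s<\rho$ we conclude
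\[
\liminf_{k\to\infty}v_k(x_k)\geq\min_{\partial B_s(y)}v-\frac{Cs^2}{2n}\geq c-\frac{Cs^2}{2n},
\]
and this is positive for small $s$.
\end{proof}

It remains to control the Green function far from its pole.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails for $\delta=k^{-2}$ and all $k$. After dilations we obtain bounded, connected, $(k^{-2},k)$-flat sets $\Omega_k$, numbers $0<\eps_k\leq1/k$ and points $x_k\neq y_k$ in $\Omega_k$ with
\begin{equation}\label{contra}
G_{\eps_k}(x_k,y_k)\leq0 .
\end{equation}
Here and below $G_t(\cdot,y_k)$ refers to $\Omega_k$. For large $k$ the compact set
\[
A_k:=\{x\in\Omega_k:\ d_k(x)\geq1,\ |x-y_k|\geq4\}
\]
is not empty. We call $t\in[0,1/k]$ \emph{good} for $k$ if $u=G_t(\cdot,y_k)$ satisfies
\begin{equation}\label{good}
\max_{\overline{B_{1/2}(x)}}|u|\leq2^nu(x)\quad\mbox{for all }x\in A_k .
\end{equation}
In that case $u>0$ on $A_k$. Otherwise $u$ would vanish on a ball, and by analyticity on the connected set $\Omega_k\setminus\{y_k\}$, which contradicts \eqref{repr}.

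In Claims 1 and 2, let $t_k>0$ be good for $k$ along some subsequence, and put
\[
u_k:=G_{t_k}(\cdot,y_k),\qquad
Q_k:=\max_{x\in A_k}\frac{\|u_k\|_{L^2(B_3(x))}}{u_k(x)} .
\]
Since $t_k\to0$, condition \eqref{setting} holds with $\eps=0$ after any centring.

Suppose that we have centred at points $p_k$ with $|p_k-y_k|\to\infty$. Put $D':=\{x_n>1\}$ if $D=\R^n_+$, and $D':=\R^n$ otherwise, and let $q:=2e_n$. Each compact $K\subseteq D'$ lies in $A_k$ for large $k$. So \eqref{good}, used along chains of balls, gives
\begin{equation}\label{chain}
C_K^{-1}u_k(q)\leq u_k\leq C_Ku_k(q)\quad\mbox{on }K .
\end{equation}
For large $k$ the set $B_R\cap\Omega_k$ is covered by a fixed finite family of balls $B_3(x)$ with $x\in D'$. Hence
\begin{equation}\label{chain2}
\|u_k\|_{L^2(B_R)}\leq C_R\,Q_k\,u_k(q).
\end{equation}

\claim{1} The sequence $Q_k$ is bounded.

Suppose that $Q_k\to\infty$ along a subsequence, and centre at points $p_k\in A_k$ where the maximum is attained. Then $p\in D$.

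If $|p_k-y_k|$ is bounded along a subsequence, we may assume $y_k\to y$, where $|p-y|\geq4$. Proposition \ref{pole}(i) then gives $Q_k\to\|v\|_{L^2(B_3(p))}/v(p)<\infty$, which is impossible.

So $|p_k-y_k|\to\infty$. As $p+e_n/4\in D'$, \eqref{good} and \eqref{chain} give $u_k(q)\leq Cu_k(p_k)$. Consider $v_k:=u_k/(Q_ku_k(p_k))$. By \eqref{chain2} this sequence is bounded in $L^2_{loc}(\R^n)$, and by \eqref{chain} it tends to $0$ in $D'$. By Proposition \ref{comp} a subsequence converges strongly in $L^2_{loc}(\R^n)$. The limit is harmonic in $D$ and vanishes in $D'$ and outside $D$, so it is zero. This contradicts $\|v_k\|_{L^2(B_3(p_k))}=1$.
\claimend

\claim{2} Centre at points $p_k\in\Omega_k$ with $|p_k-y_k|\to\infty$. Then a subsequence of $u_k/u_k(q)$ converges in $L^2_{loc}(\R^n)$ and in $C^\infty_{loc}(D)$ to a positive multiple of $\Phi$.

By Claim 1, \eqref{chain}, \eqref{chain2} and Proposition \ref{comp}, a subsequence converges to a local solution $v$ in $\R^n$ for $(D,0)$. It is positive in $D'$ and satisfies
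\begin{equation}\label{growth}
\|v\|_{L^2(B_3(x))}\leq Cv(x)\quad\mbox{for }x\in D' .
\end{equation}
If $D=\R^n$, then $v$ is constant by Liouville's theorem.

Let $D=\R^n_+$. By Harnack's inequality in $D'$, $v$ grows at most polynomially on $\{x_n\geq2\}$. By \eqref{growth} its $L^2$ norms on unit balls grow at most polynomially in all of $\R^n_+$. So the odd reflection of $v$ is a harmonic polynomial. Its homogeneous part $P$ of highest degree is odd in $x_n$ and nonnegative in $\R^n_+$, whence $\int_{\partial B_1}Px_n>0$. Spherical harmonics of different degrees are orthogonal, so $P$ has degree one. Thus $v=x_n/2$.
\claimend

\claim{3} For large $k$, every $t\in[0,1/k]$ is good.

By Harnack's inequality, a positive harmonic function $h$ in $B_1(x)$ satisfies
\begin{equation}\label{harnack}
\max_{\overline{B_{1/2}(x)}}h\leq3\cdot2^{n-2}h(x)<2^nh(x).
\end{equation}
As $\Omega_k$ is connected, $G_0(\cdot,y_k)$ is positive. So \eqref{good} holds with strict inequality for $t=0$.

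Suppose that the claim fails for infinitely many $k$. By Proposition \ref{cont} there are good $t_k>0$ for which equality holds in \eqref{good} at some $p_k\in A_k$. Centre at $p_k$. We use Proposition \ref{pole}(i) if $|p_k-y_k|$ is bounded along a subsequence, and Claim 2 otherwise. In both cases positive multiples of $G_{t_k}(\cdot,y_k)$ converge along a subsequence, locally uniformly in $B_1(p)$, to a positive harmonic function $h$. Then $\max_{\overline{B_{1/2}(p)}}h=2^nh(p)$, contrary to \eqref{harnack}.
\claimend

\claim{4} The distances $|x_k-y_k|$ are bounded.

Otherwise we pass to a subsequence on which they tend to infinity. By Claim 3 we may use Claim 2 with $t_k=\eps_k$ and $p_k=x_k$. Since $[\Phi]=1$, Proposition \ref{stab} gives $G_{\eps_k}(x_k,y_k)>0$ for large $k$, contrary to \eqref{contra}.
\claimend

\medskip
To finish, we dilate by $1/s_k$, where
\[
s_k:=\min\big(1,\max(|x_k-y_k|,d_k(y_k))\big),
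\]
and keep the notation. The sets $\Omega_k$ remain $(k^{-2},k)$-flat, $|x_k-y_k|$ remains bounded, and now
\[
\max(|x_k-y_k|,d_k(y_k))\geq1 .
\]
We centre at $y_k$ and assume $y_k\to y$, $x_k\to x$ and $\eps_k\to\eps\in[0,\infty]$. If $D=\R^n$, then $d_k(y_k)\to\infty$. This forces $s_k=1$ for large $k$, and hence $\eps=0$. So \eqref{setting} holds. By the last display, $x\neq y$ or $y\in D$. Proposition \ref{pole}(ii) now contradicts \eqref{contra}.
\end{proof}

\appendix
\bigskip
{\LARGE\bf Appendix}

\section{Solutions on the half space}\label{app.half}

We write $x=(x',t)$ and denote by $\Delta'$ the laplacian in $x'$. Primes on functions denote derivatives in $t$.

\begin{proposition}\label{expansion}
There is $C_0=C_0(n)$ such that \eqref{exp} holds for all $\eps\in[0,\infty]$ and all local solutions $u$ in $B_1$ for $(\R^n_+,\eps)$.
\end{proposition}

\begin{proof}
Let $\|u\|_{L^2(B_1)}=1$. By elliptic regularity for fixed $\eps$, see \cite{ADN}, $u$ is smooth up to $\{t=0\}$. So its derivatives in $x'$ are local solutions as well. We iterate Proposition \ref{cacc} and use Sobolev's embedding in $x'$. With $I=\,]0,1/2[$, we obtain for $|x'|<1/2$ and $j\geq0$
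\begin{equation}\label{tang}
\|D_{x'}^ju(x',\cdot)\|_{W^{1,2}(I)}+\alpha\|D_{x'}^ju''(x',\cdot)\|_{L^2(I)}\leq C(n,j).
\end{equation}
Fix $x'$ and put $v:=\alpha u''+\beta u'$. The equation becomes
\begin{equation}\label{ode}
\alpha v''-\beta v'=F:=-2\alpha^2\Delta'u''-\alpha^2(\Delta')^2u+\beta^2\Delta'u .
\end{equation}
By \eqref{tang}, $v$ and $F$ are bounded in $L^2(I)$, with constants depending only on $n$.

The function $\alpha v'-\beta v$ has derivative $F$. Its integral against a fixed $\chi\in C_0^\infty(I)$ with $\int\chi=1$ equals $-\int v(\alpha\chi'+\beta\chi)$ and is bounded. So this function is bounded, and $\alpha\|v'\|_{L^2(I)}\leq C$.

Next we multiply \eqref{ode} by $-\eta^2v'$, where $\eta=1-2t$, and integrate:
\[
\frac\alpha2v'(x',0)^2+\beta\int_I\eta^2v'^2\,dt
=2\alpha\int_I\eta v'^2\,dt-\int_IF\eta^2v'\,dt\leq C\|\eta v'\|_{L^2(I)} .
\]
Thus $\beta\|\eta v'\|_{L^2(I)}\leq C$. Adding the two bounds gives $\|\eta v'\|_{L^2(I)}\leq C$. Consequently
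\[
|v(x',0)|\leq C,\qquad|v(x',t)-v(x',0)|\leq Ct^{1/2}\quad\mbox{for }0\leq t\leq1/4 .
\]
The same argument for $D_{x'}u$ gives $|D_{x'}v(x',0)|\leq C$. With $c:=v(0)$ we therefore have $|c|\leq C$ and $|v(x)-c|\leq C|x|^{1/2}$ in $B_{1/4}\cap\R^n_+$. The boundary conditions yield
\[
u(x',t)=\int_0^t\phi_\eps'(t-s)\,v(x',s)\,ds ,
\]
and since $\phi_\eps'\geq0$, \eqref{exp} follows.
\end{proof}

\begin{proposition}\label{halfpos}
Let $\eps\in[0,\infty]$ and let $f\in L^2(\R^n)$ have compact support. There is at most one $u\in W^{1,2}_{loc}(\R^n)$ with
\[
\alpha D^2u,\ \beta\nabla u\in L^2(\R^n),\qquad
L_\eps u=f\mbox{ in }\R^n_+,\qquad u=0\mbox{ in }\R^n\setminus\R^n_+ .
\]
If $f\geq0$ is supported in $B_R$, then $u\geq c(n,\eps,R)\,\Phi\int f\Phi\,dx$ in $B_R$, with $c(n,\eps,R)>0$.
\end{proposition}

\begin{proof}
For $m\geq0$, the Dirichlet Green function of $m^2-\Delta$ on $\R^n_+$ is
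\[
K_m(x,y)=Y_m(x-y)-Y_m(x-\bar y)\geq0,\qquad\bar y=(y',-y_n).
\]
As a function of $|x|^2$, $Y_m$ has a negative derivative that stays away from zero on bounded sets. Since $|x-\bar y|^2-|x-y|^2=4x_ny_n$, we get
\begin{equation}\label{klow}
K_m(x,y)\geq c(n,m,R)\,x_ny_n\quad\mbox{for }x,y\in B_{2R}\cap\R^n_+ .
\end{equation}

By Poincar\'e's inequality in $t$, $u$ is square integrable on each strip $\{0<t<T\}$. So we can take its Fourier transform $\hat u(\xi,t)$ in $x'$. Put $a=|\xi|$. If $\eps=0$, then for almost every $\xi$ we have $\hat u(\xi,\cdot)\in W_0^{1,2}(]0,\infty[)$ and $(a^2-\partial_t^2)\hat u=\hat f$. Hence $u=\int K_0(\cdot,y)f(y)\,dy$, and \eqref{klow} gives the assertion.

Let $\eps>0$ and $m=\beta/\alpha$. For almost every $\xi$ we have $\hat u(\xi,\cdot)\in W_0^{2,2}(]0,\infty[)$ and
\[
\alpha^2(a-\partial_t)(m^2+a^2-\partial_t^2)(a+\partial_t)\hat u=\hat f .
\]
Here $\hat u$ and $\hat w:=(a+\partial_t)\hat u$ both vanish at $t=0$, and exponential growth is excluded. So the three factors can be inverted one after the other, in a unique way. Let $P_s$ be the Poisson kernel on $\R^{n-1}$, whose Fourier multiplier is $e^{-s|\xi|}$. Transforming back, we find
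\[
g(\cdot,t)=\int_t^\infty P_{s-t}*f(\cdot,s)\,ds,\qquad
w=\alpha^{-2}\int_{\R^n_+}K_m(\cdot,y)g(y)\,dy,
\]
\[
u(\cdot,t)=\int_0^tP_{t-s}*w(\cdot,s)\,ds .
\]
This proves uniqueness.

Let $f\geq0$ be supported in $B_R$. Then $g,w\geq0$. The mass of $P_s$ in $\{|x'|<s\}$ is a positive constant independent of $s$. Using this in the first and third formula, and \eqref{klow} in the second, we get with varying $c>0$ and $J:=\int_{\R^n_+}fy_n^2\,dy$
\[
\int_{B_{2R}\cap\R^n_+}g\,y_n\,dy\geq cJ,\qquad
w\geq cJt\ \mbox{ in }B_{2R}\cap\R^n_+,\qquad
u\geq cJt^2\ \mbox{ in }B_R\cap\R^n_+ .
\]
As $\alpha\phi_\eps(t)\leq t^2/2$, the proof is complete.
\end{proof}

\section{The ball}\label{app.ball}

We use polar coordinates $x=r\omega$. Let $\Lambda$ be the operator on $\partial B_1$ that multiplies spherical harmonics of degree $\ell$ by $\ell$. Then $\Lambda h$ is the outer normal derivative of the harmonic extension of $h$, so $\Lambda h\leq0$ at a global minimum point of $h$. For $0<\kappa<1$, $\kappa^\Lambda h(\omega)$ is the value of this extension at $\kappa\omega$. Poisson's formula gives
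\begin{equation}\label{poisson}
\kappa^\Lambda h\geq2^{1-n}(1-\kappa)\,\bar h\quad\mbox{for }h\geq0,
\end{equation}
where the bar denotes the mean over the sphere.

\begin{proof}[Proof of Theorem \ref{ball}]
By scaling we may take $\Omega=B_1$. Let $m=1/\eps$, let $f$ be a polynomial with $f\geq0$ in $B_1$, and let $u\in C^\infty(\overline{B_1})$ be the clamped solution of $\Delta^2u-m^2\Delta u=f$. By uniqueness $u$, like $f$, involves only finitely many spherical harmonics.

On a component of degree $\ell$ the laplacian acts as
\[
\Delta_\ell=\partial_r^2+\frac{n-1}r\partial_r-\frac{\ell(\ell+n-2)}{r^2}.
\]
With $A=\frac\ell r-\partial_r$ and $A^*=\partial_r+\frac{n-1+\ell}r$, a direct calculation gives $A^*A=-\Delta_\ell$ and $AA^*=-\Delta_{\ell+1}$. Therefore
\[
\Delta_\ell^2-m^2\Delta_\ell=A^*(m^2-\Delta_{\ell+1})A,\qquad
\Delta_{\ell+1}=\Delta_\ell-\frac{2\ell+n-1}{r^2}.
\]
Accordingly we put
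\[
w:=r^{-1}\Lambda u-\partial_ru,\qquad
g:=-\Delta w+m^2w+r^{-2}(2\Lambda+n-1)w .
\]
The components of $u$ have the form $r^\ell$ times a smooth function of $r^2$. Hence $w$ and $g$ are $O(r)$ at the origin. The boundary conditions give $w=0$ on $\partial B_1$. Integrating the first order equations $A^*g=f$ and $Au=w$ in each component, we obtain
\begin{equation}\label{ballrep}
g(r,\cdot)=\int_0^r\Big(\frac sr\Big)^{n-1}\Big(\frac sr\Big)^{\Lambda}f(s,\cdot)\,ds,\qquad
u(r,\cdot)=\int_r^1\Big(\frac rs\Big)^{\Lambda}w(s,\cdot)\,ds .
\end{equation}
In particular $g\geq0$. A negative minimum of $w$ would be attained at a point with $0<r<1$. There $-\Delta w\leq0$ and $\Lambda w\leq0$, which gives $g<0$. So $w\geq0$.

For strict positivity fix $0<\rho<1$. On $]\rho,1[$ the means satisfy
\[
(m^2-\Delta_1)\bar w=\bar g\geq|\partial B_1|^{-1}\int_{B_\rho}f\,dx .
\]
By the maximum principle, $\bar w\geq w_\rho\int_{B_\rho}f\,dx$ on this interval. Here $w_\rho>0$ solves $(m^2-\Delta_1)w_\rho=|\partial B_1|^{-1}$ with $w_\rho(\rho)=w_\rho(1)=0$. Now \eqref{poisson} and \eqref{ballrep} give
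\[
u(y)\geq c_\rho\int_{B_\rho}f\,dx\quad\mbox{for }y\in B_\rho,\qquad
c_\rho:=2^{1-n}\int_\rho^1\Big(1-\frac\rho s\Big)w_\rho(s)\,ds>0 .
\]
Every nonnegative continuous function on $\overline{B_1}$ is a uniform limit of polynomials that are nonnegative there. So by \eqref{repr} the Green function of $\Delta^2-m^2\Delta$ is at least $c_\rho$ at all pairs of distinct points of $B_\rho$.
\end{proof}

\section{The cube}\label{app.cube}

We first construct a supersolution that changes sign in the quadrant $K=\,]0,\infty[^2$.

\begin{proposition}\label{super}
There is $W\in W_0^{2,2}(K)\cap C^\infty(\overline K)$ with $0\leq\Delta^2W\in L^2(K)$ that is negative somewhere.
\end{proposition}

\begin{proof}
In polar coordinates, with $s=\log r$ and $\vartheta\in I=\,]0,\pi/2[$, we have
\[
\Delta^2\big(r\Psi(s,\vartheta)\big)=r^{-3}M(\partial_s)\Psi,\qquad
M(\lambda):=(\partial_\vartheta^2+\lambda^2+1)^2-4\lambda^2 .
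\]
Let $\lambda\in\R$, $\mu=\sqrt{\lambda^2+1}$, $\psi\in W_0^{2,2}(I)$ and $q=\psi''+\mu^2\psi$. By variation of constants, $\mu|\psi(\vartheta)|$ is at most the integral of $|q|$ between $\vartheta$ and the nearer end point of $I$. On an interval of length $\pi/4$, integration from one end has norm $1/2$ in $L^2$. Hence $\|q\|_{L^2}\geq2\mu\|\psi\|_{L^2}$ and
\[
\langle M(\lambda)\psi,\psi\rangle=\|q\|_{L^2}^2-4\lambda^2\|\psi\|_{L^2}^2\geq4\|\psi\|_{L^2}^2 .
\]
So for each real $\lambda$ there is a unique $\psi_\lambda\in W_0^{2,2}(I)$ with
\[
M(\lambda)\psi_\lambda=h:=2304+960\cos4\vartheta>0,
\]
and it is smooth in $(\lambda,\vartheta)$. As $M(7)=(\partial_\vartheta^2+64)(\partial_\vartheta^2+36)$, we find
\[
\psi_7=1+\cos4\vartheta-2\cos8\vartheta,\qquad\psi_7(\pi/4)=-2 .
\]
Choose a smooth function $\lambda(s)$ that equals $7$ for $s\leq0$ and $-3$ for $s\geq1$. For $\eta>0$ put
\[
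g(s):=\int_0^s\lambda(\eta\tilde s)\,d\tilde s,\qquad
\Psi:=e^{g(s)}\psi_{\lambda(\eta s)}(\vartheta),\qquad W:=r\Psi .
\]
Then $M(\partial_s)\Psi=e^g(h+O(\eta))$ uniformly in $(s,\vartheta)$, and this is positive for small $\eta$. For $r\leq1$, $W$ is the polynomial $r^8\psi_7$, and for large $r$ it is a multiple of $r^{-2}\psi_{-3}$. So $W$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
Write $x=(z,x'')\in\R^2\times\R^{n-2}$. Choose $0\leq f_0\in C_0^\infty(K)$ with $\int f_0W\,dz<0$. Choose $0\leq\chi\in C_0^\infty(]0,1[^{n-2})$ with $\int\chi^2=1$, and put $\chi_k:=\chi(\cdot/k)$. If $n=2$, omit $\chi$ and all integrals in $x''$.

Suppose that the theorem fails for some $\eps$. By dilation, for large $k$ the solution $u_k\in W_0^{2,2}(]0,k[^n)$ of
\[
\Delta^2u_k-(k\eps)^{-2}\Delta u_k=f_0(z)\chi_k(x'')
\]
is nonnegative. Poincar\'e's inequality in $x_1$ and the energy identity give
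\[
\|u_k\|_{L^2(\{x_1<R\})}\leq R^2\|D^2u_k\|_{L^2},\qquad
\|D^2u_k\|_{L^2}\leq Ck^{(n-2)/2}.
\]
Hence $U_k:=k^{2-n}\int u_k\chi_k\,dx''$ is a nonnegative function in $W_0^{2,2}(K)$ with $\|\Delta U_k\|_{L^2}\leq C$. Testing the equation with $\varphi(z)\chi_k(x'')$, where $\varphi\in C_0^\infty(K)$, gives
\[
\int\Delta U_k\,\Delta\varphi\,dz=\int f_0\varphi\,dz+O(k^{-2}).
\]
By density, $\int\Delta U_k\Delta W\,dz\to\int f_0W\,dz<0$. This is a contradiction, because $\int\Delta U_k\Delta W\,dz=\int U_k\Delta^2W\,dz\geq0$.
\end{proof}

{\bf Remark:} Take $\eps=1$ and the load of Theorem \ref{cube}, and exhaust the cube by an increasing sequence of smooth convex domains. The solutions on these domains converge in $W^{2,2}$ to the solution on the cube, so one of the domains is not positivity preserving for $\eps=1$. Given $\delta>0$, this domain is $(\delta,r_1)$-flat for some $r_1>0$. By dilation, for every $r_0>0$ there is a smooth convex $(\delta,r_0)$-flat domain that is not positivity preserving for $\eps=r_0/r_1$. So the linear dependence on $r_0$ in Theorem \ref{main} is optimal.

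\end{document}
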